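# A linear bound for the maximal size of a minimal generating set

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $m(G)$ be the largest size of a minimal generating set of a finite group $G$. Let $\delta(G)$ be the sum, over all primes, of the minimum number of generators of a Sylow subgroup. Harper proved that $m(G)\le 10^{10}\delta(G)^{10}$. We prove that $m(G)\le 2000\,\delta(G)$, which is optimal up to the constant. The main step is the bound $m(S)\le O(r)+\omega(f)$ for a simple group of Lie type of rank $r$ over $\mathbb F_{p^f}$. Both the linear growth in $r$ and the coefficient of $\omega(f)$ are optimal.

## 1. Introduction

A generating set is *minimal* if no proper subset generates. For a prime $\ell$, let $d_\ell(G)$ be the minimum number of generators of a Sylow $\ell$-subgroup of $G$, and put $\delta(G)=\sum_\ell d_\ell(G)$. Let $\omega(f)$ be the number of distinct prime divisors of $f$.

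### Previous results

Dennis conjectured that $m(G)\le\delta(G)$. Lucchini, Moscatiello and Spiga [LMS] showed that this holds for soluble groups but fails for symmetric groups: $m(S_a)=a-1$ by Whiston [Wh], whereas $\delta(S_a)=(\ln 2+o(1))a$. They conjectured a polynomial bound, and proved a quadratic one for groups with no composition factor of Lie type.

Harper [Ha] proved their conjecture in the form
$$m(G)\le 10^{10}\,\delta(G)^{10}.$$
He deduced it from the bound $m(G)\le10^5(r+\omega(f))^{10}$ for almost simple groups of Lie type of rank $r$ over $\mathbb F_{p^f}$. To my knowledge these are the best general bounds in the literature. Sharper ones were known for $\mathrm{PSL}_2(q)$ [WS] and for some three-dimensional classical groups [Ke].

### New results

**Theorem A.** *Every finite group $G$ satisfies $m(G)\le 2000\,\delta(G)$.*

The exponent $1$ is optimal, since $m(G)=\delta(G)$ for nilpotent groups.

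**Theorem B.** *Let $S$ be a finite simple group of Lie type of untwisted rank $r$ over $\mathbb F_{p^f}$. Let $n$ be the least degree of a nontrivial projective representation of $S$ over $\overline{\mathbb F}_p$, and let $S\le G\le \operatorname{Aut}(S)$. Then*
$$m(S)\le 120(n-1)+\omega(f),\qquad m(G)\le 123(n-1)+2\omega(f).$$
*In particular, $m(S)\le 4000r+\omega(f)$ and $m(G)\le 4000r+2\omega(f)$. For classical groups, $4000$ can be replaced by $250$.*

The linear growth in $r$ and both coefficients of $\omega(f)$ are optimal. Harper [Ha, Proposition 3.2] gives a minimal generating set of $\mathrm{PSL}_{r+1}(p^f)$ of size $2r+\omega(f)$. Omitting any one element leaves a subset of a parabolic or subfield subgroup that is invariant under the standard field automorphisms. Now adjoin a generator of each nontrivial Sylow subgroup of the group $C_f$ of field automorphisms. This gives a minimal generating set of $\mathrm{PSL}_{r+1}(p^f)\rtimes C_f$ of size $2r+2\omega(f)$.

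We also prove Dennis's original inequality in large rank, and find the best leading constant when an error term is allowed.

**Theorem C.**

1. *There is an absolute constant $r_0$ such that $m(G)\le\delta(G)$ whenever every nonabelian composition factor of $G$ is of Lie type and has rank at least $r_0$.*
2. *Let $\nu(G)$ be the number of nonabelian factors in a chief series of $G$. For every $c>1/\ln2$ there is $C$ such that $m(G)\le c\,\delta(G)+C\nu(G)$ for all finite $G$. This is false for every $c<1/\ln 2$.*

Theorem B also applies to infinite groups. Let $\mathbf G$ be a connected simple complex algebraic group of rank $r$, with simply connected cover $\tilde{\mathbf G}$. Cohen and Vigdorovich [CV, Theorem 1.2] show that $\limsup_p m(\tilde{\mathbf G}(\mathbb F_p))$ bounds the size of every finite irredundant Zariski generating set of $\mathbf G$, and of every finite irredundant topological generating set of its compact form. So Theorem B improves their bound $10^5r^{10}$ to $4000r$.

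### Method and conventions

We do not enumerate maximal subgroups. Instead we show that every generating set of $S\le \mathrm{PGL}_n$ contains $O(n)$ elements that together normalise no proper nonscalar subalgebra of the matrix algebra. About $\omega(f)$ further elements determine the field of definition. The overgroups of the resulting subgroup are then handled by induction on $n$.

The classification of finite simple groups is used. The constants have not been optimised.

We write $\log$ for $\log_2$, and $\pi(G)$ for the set of prime divisors of $|G|$. Let $\operatorname{len}(G)$ be the maximal length of a subgroup chain. It is monotone on subgroups and additive on extensions, and $m(G)\le\operatorname{len}(G)\le\log|G|$. By [CST], $\operatorname{len}(S_a)\le 3a/2$. For positive integers $b$ we use
$$\log b\le b-1,\qquad (\log b)^2\le\tfrac32(b-1).\tag{1}$$

## 2. Reduction to simple groups

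Parts (b) and (c) of the next lemma are variants of results of Lucchini [Lu1, Lu2].

**Lemma 2.1.** *Let $N$ be a normal subgroup of a finite group $G$.*

(a) *$m(G)\le m(G/N)+m(N)$.*

(b) *If $N$ is abelian and minimal normal, then $m(G)\le m(G/N)+1$. If moreover $N$ has no complement, then $m(G)\le m(G/N)$.*

(c) *Suppose $N\cong T^u$ is minimal normal, with $T$ nonabelian simple. Let $\lambda\le u-1$ be the maximal length of a chain of $G$-invariant partitions of the set of simple factors. Then $m(G)\le m(G/N)+m(T)+\lambda$.*

*Proof.* Let $X$ generate $G$. We find a generating subset of the stated size. Choose $Y\subseteq X$ with $|Y|\le m(G/N)$ and $\langle Y\rangle N=G$. Apply Schreier's lemma with a transversal contained in $\langle Y\rangle$. It shows that $N$ is generated by elements each of which lies in $\langle Y,x\rangle$ for a single $x\in X$. At most $m(N)$ of these elements are needed, which proves (a).

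In (b), a proper supplement to $N$ is both a complement and a maximal subgroup. Both assertions follow.

For (c), project the Schreier generators to one simple factor. After adjoining at most $m(T)$ elements of $X$ to $Y$, we obtain a subgroup $K$ such that $K\cap N$ projects onto that factor. It then projects onto every factor, because $KN=G$.

By Scott's lemma on subdirect products [Sc], for every $K'\ge K$ the group $K'\cap N$ is a product of full diagonal subgroups along a partition of the factors. This partition is $G$-invariant. Strictly enlarging $K'$ strictly enlarges $K'\cap N$, and so strictly refines the partition. Hence at most $\lambda$ further elements of $X$ are needed. ∎

For a nonabelian simple group $T$, put
$$d^*_\ell(T)=d_\ell(\operatorname{Aut}T)-d_\ell(\operatorname{Out}T),\qquad \delta^*(T)=\sum_{\ell\in\pi(T)}d^*_\ell(T).$$
Tate's theorem [Hu, IV.4.7] says that if $N\trianglelefteq G$, $P\in \mathrm{Syl}_\ell(G)$ and $P\cap N\le\Phi(P)$, then $N$ is $\ell$-nilpotent. This gives the first assertion below, and the second is immediate:
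$$d^*_\ell(T)\ge1\ \text{ for }\ell\in\pi(T),\qquad d_\ell^*(T)=d_\ell(T)\ \text{ if }\ell\nmid|\operatorname{Out}T|.\tag{2}$$

The reduction theorem of [LMS] requires an exponent of at least $2$. The following one is linear. The use of Tate's theorem and of Sylow orbits comes from [LMS].

**Proposition 2.2.** *Let the nonabelian factors in a chief series of $G$ be direct powers of the simple groups $T_1,\dots,T_\nu$. For every real $c\ge1$,*
$$m(G)\le c\,\delta(G)+\sum_{i=1}^{\nu}\bigl(m(T_i)-c\,\delta^*(T_i)\bigr).$$

*Proof.* We use induction on $|G|$. Let $N$ be a minimal normal subgroup. For $P\in\mathrm{Syl}_\ell(G)$, the number $\Delta_\ell=d_\ell(G)-d_\ell(G/N)\ge0$ is the dimension of the image of the restriction map
$$\operatorname{Hom}(P,\mathbb F_\ell)\to\operatorname{Hom}(P\cap N,\mathbb F_\ell).$$

Suppose $N$ is an abelian $\ell$-group. If it is complemented in $G$, then it is complemented in $P$, so $\Delta_\ell=\dim N/[N,P]\ge1$. Whether or not it is complemented, Lemma 2.1(b) completes the induction step.

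Now let $N=U_1\times\dots\times U_u$ with $U_i\cong T$ nonabelian simple. By Lemma 2.1(c), it suffices to prove
$$\sum_\ell\Delta_\ell\ge\delta^*(T)+\lambda.\tag{3}$$

Fix $\ell\in\pi(T)$, and let $o_\ell$ be the number of $P$-orbits on the factors. Let $U_i$ represent an orbit. Conjugation maps $N_P(U_i)$ into a Sylow $\ell$-subgroup $Q$ of $\operatorname{Aut}U_i$ with $Q\cap U_i=P\cap U_i$. Given $\chi\in\operatorname{Hom}(Q,\mathbb F_\ell)$, pull it back to $N_P(U_i)$ and transfer it to $P$.

On $P\cap N$, the resulting homomorphism is $g\mapsto\sum_t\chi(tgt^{-1})$, where $t$ runs over a right transversal of $N_P(U_i)$ in $P$. It agrees with $\chi$ on $P\cap U_i$, and it vanishes on $P\cap U_j$ when $U_j$ is in another orbit. Together with (2), this gives
$$\Delta_\ell\ge o_\ell\,d_\ell^*(T)\ge d_\ell^*(T)+o_\ell-1.$$

Take a chain of invariant partitions of length $\lambda$. At a given step, every part splits into the same number $b\ge2$ of smaller parts. The number of $P$-orbits on parts does not decrease. It stays the same only if the stabiliser in $P$ of each part is transitive on its $b$ subparts, which forces $b$ to be a power of $\ell$.

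Since $|\pi(T)|\ge2$, each step increases the number of orbits for some $\ell\in\pi(T)$. Thus $\sum_{\ell\in\pi(T)}(o_\ell-1)\ge\lambda$, and (3) follows. ∎

## 3. Facts about simple groups

In Sections 3–5, fix a prime $p$ and let $k=\overline{\mathbb F}_p$. For a nonabelian finite simple group $T$, let $n(T)\ge2$ be the least degree of a nontrivial projective representation over $k$.

Let $\mathrm{Lie}(p)$ be the class of simple groups of Lie type in characteristic $p$. The groups $\mathrm{Sp}_4(2)'$, $G_2(2)'$ and ${}^2G_2(3)'$ are treated only as $A_6\cong \mathrm{PSL}_2(9)$, $\mathrm{PSU}_3(3)$ and $\mathrm{PSL}_2(8)$. The Tits group is treated separately.

For $T\in\mathrm{Lie}(p)$, let $q=p^{f(T)}$ be the usual parameter, as in $\mathrm{PSU}_n(q)$ or ${}^2B_2(q)$. Then $|T|\ge q^2$. Put $\tau(T)=2$ for types ${}^2A,{}^2D,{}^2E_6$, put $\tau(T)=3$ for ${}^3D_4$, and put $\tau(T)=1$ otherwise.

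Projective representations of $T$ over $k$ lift to the simply connected version $\hat T$, since the exceptional part of the Schur multiplier is a $p$-group. Write $W^{(i)}$ for the twist of a module $W$ by the $p^i$-th power map.

We use the following standard facts for $T\in\mathrm{Lie}(p)$ of untwisted rank $r$, with $f=f(T)$.

**(F1)** [GLS, Theorem 2.5.12]. The group $\operatorname{Out}T$ is soluble. It has a normal subgroup of order at most $\min\{6r,3n(T)\}$ with cyclic quotient of order $f$.

**(F2)** [KL, Proposition 5.4.13]. We have $n(T)=n$ for $\mathrm{PSL}_n(q)$, $\mathrm{PSU}_n(q)$ ($n\ge3$), $\mathrm{PSp}_n(q)$ ($n\ge4$), $\Omega_n(q)$ ($nq$ odd, $n\ge7$) and $\mathrm P\Omega_n^\pm(q)$ ($n\ge8$). The other values are as follows.

| Type | ${}^2B_2$ | $G_2,{}^2G_2$ | ${}^3D_4$ | $F_4,{}^2F_4$ | $E_6,{}^2E_6$ | $E_7$ | $E_8$ |
|---|---|---|---|---|---|---|---|
| $n(T)$ | 4 | 7 (6 if $p=2$) | 8 | 26 (25 if $p=3$) | 27 | 56 | 248 |

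In particular $n(T)-1\le31r$, and $n(T)-1\le 2r$ for classical groups.

**(F3)** (A weak form of [KL, Proposition 5.4.11].) If $n(T)>248$, then no irreducible $k\hat T$-module has dimension strictly between $n(T)$ and $2n(T)$.

**(F4)** (Steinberg [St]; see [KL, §5.4].) Each irreducible $k\hat T$-module is uniquely a product $\bigotimes_{i=0}^{f-1}W_i^{(i)}$ with every $W_i$ *basic*. The basic modules are the $p$-restricted irreducible modules; for Suzuki and Ree groups one takes only those whose highest weight is supported on the short simple roots. The operation $W\mapsto W^{(1)}$ is induced by a field automorphism. The operation $W\mapsto W^{(f)}$ permutes the basic modules, and $W^{(\tau(T)f)}\cong W$.

**Lemma 3.1.** *Let $T\in\mathrm{Lie}(p)$. Let $W$ be a nontrivial irreducible $k\hat T$-module with $\sigma$ nontrivial factors in (F4), so that $n(T)^\sigma\le\dim W$.*

(a) *If $W^{(e)}\cong W$, then $f(T)$ divides $e\sigma$.*

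(b) *The stabiliser of $W$ in $\operatorname{Out}T$ has order at most $3\dim W$.*

*Proof.* Let $\Sigma\subseteq\mathbb Z/f$ be the set of positions of the nontrivial factors. Twisting by $e$ translates $\Sigma$ by $e$. If $W^{(e)}\cong W$, then $\Sigma$ is a union of cosets of $\langle e\rangle$, so the order of $e$ in $\mathbb Z/f$ divides $\sigma$. This proves (a).

By (a), the $\operatorname{Out}T$-orbit of $W$ has size at least $f/\sigma$. By (F1), the stabiliser has order at most $3n(T)\sigma\le3n(T)^\sigma\le3\dim W$. ∎

**Lemma 3.2.** *If $T\notin\mathrm{Lie}(p)$ is nonabelian simple and $n=n(T)$, then $m(T)\le24(n-1)$ and $|\operatorname{Out}T|\le12(n-1)$.*

*Proof.* For alternating groups, sporadic groups and the Tits group we have $|\operatorname{Out}T|\le4$, and we bound $m(T)$ as follows.

- We have $m(A_a)\le 3a/2$, and $n\ge a-2$ for $a\ge9$ [KL, Proposition 5.3.7].
- The order of a sporadic group has at most $95$ prime factors counted with multiplicity, and $n\ge5$ [KL, Proposition 5.3.8].
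- The order of the Tits group has $17$ prime factors counted with multiplicity.

Otherwise $T$ is a non-alternating group of Lie type of rank $r$ over $\mathbb F_q$, where $q=\ell^f$ and $\ell\ne p$. The Landazuri–Seitz bounds [KL, Theorem 5.3.9 and Table 5.3.A], including the listed exceptions, give $q^r\le n^2$. Since $|T|\le q^{4r^2}$, (1) yields
$$m(T)\le4(r\log q)^2\le16(\log n)^2\le24(n-1).$$
Also $|\operatorname{Out}T|\le6rf\le12\log n\le 12(n-1)$. ∎

## 4. Linear groups

Let $V=k^n$ with $n\ge2$. All subalgebras of $\operatorname{End}V$ contain $1$.

### Three chain bounds

The sharp bound in the first lemma is $2n-1$, by work of Laffey as corrected by Blumenthal and First [BF]. We give a short proof of a bound that suffices here.

**Lemma 4.1.** *Every irreducible set $X\subseteq\operatorname{End}V$ has an irreducible subset of size at most $4(n-1)$.*

*Proof.* For a subalgebra $\mathcal C$, let $c(\mathcal C)$ be the composition length of $V$ as a $\mathcal C$-module. Put
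$$\psi(\mathcal C)=2c(\mathcal C)+\sum_M(2\mu_M-1),$$
where $M$ runs over the homogeneous components of the socle of $V$, and $\mu_M$ is the composition length of $M$. Then $\psi(k)=4n-1$, and always $\psi\ge3$.

Suppose $\mathcal C$ is reducible. Choose a simple submodule $U$ and an element $x\in X$ not preserving $U$. Let $\mathcal C'$ be generated by $\mathcal C$ and $x$. It suffices to show that $\psi(\mathcal C')<\psi(\mathcal C)$.

Put $j=c(\mathcal C)-c(\mathcal C')$. Consider the components of the $\mathcal C'$-socle whose simple constituent is reducible over $\mathcal C$. Their total $\mathcal C'$-length is at most $j$, so they contribute at most $2j$ to the sum.

Every other component lies in a single component $M$ of the $\mathcal C$-socle. Those lying in a given $M$ contribute at most $2\mu_M-1$, with equality only if $M$ is itself one of them. In that case $\mathcal C$ and $\mathcal C'$ have the same image in $\operatorname{End}M$, by Burnside's theorem. So the inequality is strict for the component containing $U$, and $\psi(\mathcal C')<\psi(\mathcal C)$. ∎

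For an analogue of the next lemma for compact groups, see [BLS].

**Lemma 4.2.** *A strictly decreasing chain of closed connected semisimple subgroups of $\mathrm{PGL}(V)$, with the trivial group allowed, has length at most $8(n-1)$.*

*Proof.* Simple algebraic groups of a given rank $\rho$ have at most four different dimensions. For such a group $H$, let $\epsilon\in\{0,1,2,3\}$ be the number of these dimensions that are smaller than $\dim H$. Put $g(H)=8\rho-7+\epsilon$, so that $8\rho-7\le g(H)\le8\rho-4$. For semisimple $R$, let $g(R)$ be the sum of $g$ over its simple factors. Since $g(\mathrm{PGL}(V))\le8(n-1)$, it suffices to show that $R'<R$ implies $g(R')<g(R)$.

Assign each simple factor of $R'$ to one simple factor $H$ of $R$ such that its projection to the adjoint group of $H$ is nontrivial. The product of the factors assigned to $H$ projects with finite kernel. So their ranks sum to at most the rank $\rho$ of $H$.

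If no factor, at least two factors, or one factor of smaller rank is assigned to $H$, their total $g$-value is at most $8\rho-8<g(H)$. If one factor of rank $\rho$ is assigned, its $g$-value is at most $g(H)$, with equality only if its dimension is $\dim H$. Hence $g(R')\le g(R)$, and equality forces $\dim R'=\dim R$. ∎

For a decomposition $V=V_1\oplus\dots\oplus V_t$, its *block torus* is the image in $\mathrm{PGL}(V)$ of the group $(k^*)^t$ of maps that are scalar on each $V_i$.

**Lemma 4.3.** *Let $D$ be the block torus, and let $U_1,\dots,U_s$ be subspaces of $\operatorname{End}V$. Let $D_j$ be the subgroup of $D$ normalising each of $U_1,\dots,U_j$. If $D=D_0>D_1>\dots>D_s$, then $s\le5t/2$.*

*Proof.* Work in $(k^*)^t$, with character lattice $\mathbb Z^t$. In a basis adapted to the decomposition, the matrix units are eigenvectors for conjugation. Their characters have Euclidean norm at most $\sqrt2$.

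Take the reduced echelon basis of a subspace $U$ with respect to the matrix units. A torus element normalises $U$ exactly when it sends each vector of this basis to a multiple of itself. Thus the normaliser of $U$ is an intersection of kernels of characters of norm at most $\sqrt8$.

For each $j$, choose such a character $\chi_j$ that is trivial on $D_j$ but not on $D_{j-1}$. The lattices $\Lambda_j=\langle\chi_1,\dots,\chi_j\rangle$ strictly increase. Their Gram determinants are positive integers, starting with $1$ for $\Lambda_0=0$.

A step that raises the rank multiplies the Gram determinant by at most $8$. Any other step divides it by at least $4$. If there are $a\le t$ steps of the first kind and $b$ of the second, then $4^b\le8^a$. Hence $s=a+b\le5t/2$. ∎

### Primitive and irreducible groups

Primitive groups are understood to be irreducible.

**Lemma 4.4.** *Let $P\le\mathrm{PGL}(W)$ be finite and primitive, with $\dim W=w\ge1$. Let $E=T_1\times\dots\times T_s$ be the product of its nonabelian minimal normal subgroups, with each $T_i$ simple. Then*
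$$\prod_i n(T_i)\le w,\qquad \operatorname{len}(P/E)\le8(w-1).$$

*Proof.* Write the socle of $P$ as $A\times E$ with $A$ abelian. Let $\tilde P$ and $\tilde A$ be the preimages in $\mathrm{SL}(W)$, and let $\tilde T_i$ be the derived group of the preimage of $T_i$. The groups $\tilde A,\tilde T_1,\dots,\tilde T_s$ commute pairwise, since they commute modulo scalars and each $\tilde T_i$ is perfect.

By primitivity, $W$ is homogeneous for every normal subgroup of $\tilde P$. It is therefore also homogeneous for each $\tilde T_i$, say with constituent $W_i$ of dimension $w_i\ge n(T_i)$. So $\tilde A$ and the $\tilde T_i$ span commuting full matrix algebras, of degrees $b$ (say) and $w_i$. It follows that $b\prod w_i\le w$.

The abelian normal subgroup $Z(\tilde A)$ is scalar, so the commutator pairing $A\times A\to k^*$ is nondegenerate. Lifts of distinct elements of $A$ are therefore eigenvectors for conjugation by $A$ with distinct characters. They are linearly independent, so $|A|=b^2$.

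Nondegeneracy also gives $C_P(A)=A\times C$, where $C$ is the image of $C_{\tilde P}(\tilde A)$. Thus $C_P(A\times E)=A\times C_C(E)$. The last factor is normal in $P$ and meets the socle trivially, so it is trivial. Consequently $P/(A\times E)$ embeds in $\operatorname{Aut}A\times\operatorname{Out}E$.

We have $\log|\operatorname{Aut}A|\le(\log|A|)^2$. The normaliser of $T_i$ in $P$ preserves the isomorphism class of $W_i$. By Lemmas 3.1 and 3.2, its image in $\operatorname{Out}T_i$ has order at most $12(w_i-1)\le16^{w_i-1}$. Allowing also for permutations of the $T_i$, and using (1), we get
$$\begin{aligned}\operatorname{len}(P/E)&\le2\log b+4(\log b)^2+4\sum_i(w_i-1)+\tfrac32s\\&\le8(b-1)+8\sum_i(w_i-1)\le8(w-1).\qquad∎\end{aligned}$$

Call $H\le\mathrm{PGL}(V)$ **ample** if the only subalgebras of $\operatorname{End}V$ that it normalises are $k$ and $\operatorname{End}V$. Overgroups of ample groups are ample. An ample group $H$ has two further properties.

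- Every nontrivial normal subgroup of $H$ is irreducible, since its preimage spans a nonscalar subalgebra normalised by $H$.
- $C_{\mathrm{PGL}(V)}(H)=1$, since a lift of a centralising element generates a commutative subalgebra normalised by $H$.

Suppose an irreducible group $H$ normalises a subalgebra $\mathcal A$. Then $\mathcal A$ is semisimple, because $\operatorname{rad}(\mathcal A)V$ is $H$-invariant. If $\mathcal A$ is not simple, its primitive central idempotents give a system of imprimitivity. If it is simple, it gives a tensor decomposition. Hence:

$(*)$ *An irreducible group that is not ample is either imprimitive, or contained in $\mathrm{PGL}(V')\times\mathrm{PGL}(V'')$ for some $V=V'\otimes V''$ with $2\le\dim V',\dim V''\le n/2$.*

**Lemma 4.5.** *Let $L\le\mathrm{PGL}(V)$ be finite and irreducible, but not ample. Then $L$ preserves a decomposition $V=V_1\oplus\dots\oplus V_t$, with $t\ge1$ and block torus $D$, with the following property. The group $\bar L=L/(L\cap D)$ has a normal subgroup $B=N_1\times\dots\times N_v$, where each $N_j\cong T_j^{u_j}$ is minimal normal in $\bar L$ with $T_j$ nonabelian simple, and:*

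(a) *$\operatorname{len}(\bar L/B)+\sum_j u_j+\frac52t\le9n-5$;*

(b) *$v\le\log n$, each $n(T_j)\le n/2$, and $\sum_j(n(T_j)-1)\le n/2$.*

*Proof.* Choose a decomposition whose summands are permuted by $L$, with $t$ maximal, and put $w=n/t$. The stabiliser of $V_1$ induces a primitive group $P\le\mathrm{PGL}(V_1)$, and $\bar L$ embeds in $P\wr S_t$. Let $E=T_1\times\dots\times T_s$ be as in Lemma 4.4, and put $B=\bar L\cap E^t$.

Each coordinate projection of $B$ is normal in $P$, so it is a product of some of the $T_i$. Thus $B$ is a subdirect product of at most $ts$ nonabelian simple groups, and hence a direct product of at most $ts$ such groups. Write it as a product $N_1\times\dots\times N_v$ of minimal normal subgroups of $\bar L$.

By transitivity, every $N_j$ has nontrivial first projection. These projections are pairwise commuting normal subgroups of $E$, so they involve disjoint sets of the $T_i$. After relabelling, $v\le s$ and $N_j\cong T_j^{u_j}$.

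Since $s\le\log w\le w-1$ and $\bar L/B$ embeds in $(P/E)\wr S_t$, the left side of (a) is at most
$$8t(w-1)+\tfrac32t+t(w-1)+\tfrac52t=9n-5t.$$

For (b), recall that $\prod_{i\le s}n(T_i)\le n/t$ and that each $n(T_i)\ge2$. This gives all three assertions unless $t=s=1$. In that case $L$ is primitive. By $(*)$, $T_1$ then embeds in $\mathrm{PGL}(V')$ or $\mathrm{PGL}(V'')$, so $n(T_1)\le n/2$. ∎

## 5. Proof of Theorem B

We prove by induction on $n=n(S)$ that every $S\in\mathrm{Lie}(p)$ satisfies
$$m(S)\le120(n-1)+\omega(f),\qquad f=f(S).\tag{4}$$

Embed $S$ in $\mathrm{PGL}(V)$ with $\dim V=n$. By minimality of $n$, the group $S$ is irreducible and preserves no tensor decomposition as in $(*)$. It is also primitive, since a transitive action on $t$ blocks with $2\le t\le n$ would give a nontrivial representation of degree $t-1$. Hence $S$ is ample.

Let $X$ be a minimal generating set of $S$.

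### Step 1. A small subset generates an ample group

**Claim.** *There is $Y_1\subseteq X$ such that $\langle Y_1\rangle$ is ample and*
$$|Y_1|\le\begin{cases}21(n-1)+4&\text{if } n\le3,\\104(n-1)+4&\text{if } n\ge4.\end{cases}\tag{5}$$

By Lemma 4.1, some $Y_0\subseteq X$ with $|Y_0|\le4(n-1)$ generates an irreducible group. Choose $Y_1$ minimal subject to $Y_0\subseteq Y_1\subseteq X$ and $\langle Y_1\rangle$ being ample. Put $I=Y_1\setminus Y_0$. We may assume that $I\neq\emptyset$.

For each $y\in I$, the group $\langle Y_1\setminus\{y\}\rangle$ normalises a subalgebra $\mathcal A_y$ other than $k$ and $\operatorname{End}V$. Let $M_y$ be the normaliser of $\mathcal A_y$ in $\mathrm{PGL}(V)$. Then
$$x\in M_y\iff x\ne y\qquad(x\in Y_1,\ y\in I).\tag{6}$$
We split $I$ into three parts and bound each.

*The semisimple part.* For $J\subseteq I$, let $M_J=\bigcap_{y\in J}M_y$, with $M_\emptyset=\mathrm{PGL}(V)$. Let $R_J$ be the derived group of the identity component $M_J^\circ$. The group $M_J$ contains $Y_0$, so it is irreducible and its unipotent radical is trivial. Thus $R_J$ is connected and semisimple.

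If $R_J\not\le M_y$, then $R_{J\cup\{y\}}<R_J$. Starting from the empty set and applying Lemma 4.2, we obtain $J\ne\emptyset$ with
$$|J|\le8(n-1),\qquad R:=R_J\le M_y\ \text{ for all }y\in I.$$

We next bound the component group using Bézout's theorem, in the spirit of Gill and Liebeck [GL]. The preimage of $M_J$ in $\mathrm{GL}(V)$ is isomorphic to the variety
$$\{(g,g')\in(\operatorname{End}V)^2:\ gg'=1,\ g\mathcal A_yg'\subseteq\mathcal A_y\text{ for all }y\in J\}.$$
This is defined by equations of degree at most $2$ in $2n^2$ variables. By Bézout's theorem, imposing one such equation does not increase the sum of $2^{\dim C}\deg C$ over the irreducible components $C$. Hence
$$|M_J:M_J^\circ|\le2^{2n^2}.\tag{7}$$

*The finite part.* Put $L=\langle Y_1\setminus J\rangle\le M_J$. This group is irreducible and not ample, so Lemma 4.5 applies, and we adopt its notation. Both $L\cap R$ and $L\cap D$ are normal in $L$. Put
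$$Q=L/(L\cap R)(L\cap D).$$

Each $N_j$ maps either trivially to $Q$ or isomorphically onto a minimal normal subgroup of $Q$. Let $\sum'$ denote a sum over the indices of the second kind. Repeated use of Lemma 2.1(c) gives
$$m(Q)\le\operatorname{len}(\bar L/B)+\sum_j u_j+{\sum_j}'m(T_j).\tag{8}$$

Each $T_j$ in the last sum is a composition factor of $L/(L\cap R)$. Since $M_J^\circ/R$ is abelian, it is a section of $M_J/M_J^\circ$. If $T_j\in\mathrm{Lie}(p)$, then (7) gives $f(T_j)\le n^2$, so $\omega(f(T_j))\le2\log n$.

Since $n(T_j)\le n/2$, the induction hypothesis or Lemma 3.2 now gives
$$m(T_j)\le120(n(T_j)-1)+2\log n.$$
If $n\le3$, there are no $T_j$, because $2\le n(T_j)\le n/2$. If $n\ge4$, then Lemma 4.5(b) and (1) give
$${\sum_j}'m(T_j)\le60n+2(\log n)^2\le83(n-1).\tag{9}$$
Choose $Z\subseteq Y_1\setminus J$ with $|Z|\le m(Q)$ whose image generates $Q$.

*The toral part.* Let $I'=I\setminus(J\cup Z)$. Write each $x\in I'$ as $x=b_xa_x$, with $b_x\in\langle Z\rangle(L\cap R)$ and $a_x\in L\cap D$.

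For every $y\in I'$, the group $M_y$ contains $Z$ and $R$, so it contains $b_x$. By (6), $a_x\in M_y$ if and only if $x\ne y$. Intersecting $D$ successively with the groups $M_y$, for $y\in I'$, therefore gives a strictly decreasing chain. By Lemma 4.3, $|I'|\le5t/2$.

Combining the three parts with (8) and Lemma 4.5(a), we obtain
$$|Y_1|\le|Y_0|+|J|+|Z|+|I'|\le12(n-1)+9n-5+{\sum_j}'m(T_j).$$
Together with (9), this proves (5).

### Step 2. The field of definition

Let $e$ be the least positive integer such that $V^{(e)}\cong V$ as a $k\hat S$-module. By (F4), $e$ divides $\tau(S)f$, so
$$\omega(e)\le\omega(f)+1.\tag{10}$$
The module is realisable over $\mathbb F_{p^e}$, so we may assume that $S\le\mathrm{PGL}_n(p^e)$. Put $\Gamma=\mathrm{P\Gamma L}_n(p^e)$.

Let $T\le S$ be an irreducible subgroup in $\mathrm{Lie}(p)$. Then $C_\Gamma(T)$ contains an element inducing the $p^i$-th power map on the field if and only if $V^{(i)}\cong V$ as a $k\hat T$-module. The forward implication holds because $\hat T$ is perfect. The converse holds because representations over $\mathbb F_{p^e}$ that are equivalent over $k$ are equivalent over $\mathbb F_{p^e}$. In particular $C_\Gamma(S)\le \mathrm{PGL}_n(p^e)$, so $C_\Gamma(S)=1$.

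Since $\langle Y_1\rangle$ is ample, $C_\Gamma(Y_1)$ meets $\mathrm{PGL}_n(p^e)$ trivially. It is therefore cyclic of order dividing $e$. For each of its subgroups of prime order, choose an element of $X$ that does not centralise it. Adjoining these elements to $Y_1$ gives $Y\subseteq X$ such that
$$\langle Y\rangle\text{ is ample},\qquad C_\Gamma(Y)=1,\qquad|Y|\le|Y_1|+\omega(f)+1.\tag{11}$$

### Step 3. Removing the other generators

Remove the elements of $X\setminus Y$ one at a time. Since $X$ is minimal, this gives a strict chain
$$S=H_0>H_1>\dots>H_z=\langle Y\rangle,\qquad z=|X\setminus Y|,$$
in which $H_i$ has a minimal generating set of size $|X|-i$. Each $H_i$ is ample.

Call $H_i$ *full* if it has a normal subgroup $T\in\mathrm{Lie}(p)$ with $n(T)=n$.

**Claim.** *At most $h:=9\log(6n)$ of the $H_i$ are full.*

Let $H_i$ be full, with $T$ as in the definition. Since $T$ is perfect and irreducible, $C_{\mathrm{PGL}(V)}(T)=1$. Thus $H_i$ is almost simple with socle $T$, and $|H_i:T|\le3n$ by Lemma 3.1(b). So at most $\log(6n)$ terms of the chain have a given socle $T$.

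As $H_i/T$ is soluble, the socle of any later full term is contained in $T$. Isomorphic socles of full terms are therefore equal. It remains to show that there are at most nine isomorphism types.

The group $H_i$ normalises $C_\Gamma(T)$, so
$$[H_i,C_\Gamma(T)]\le C_\Gamma(T)\cap\mathrm{PGL}_n(p^e)=1.$$
By (11), $C_\Gamma(T)=1$. By Step 2, $V^{(j)}\cong V$ as a $k\hat T$-module exactly when $e\mid j$. Lemma 3.1(a), with $\sigma=1$, and (F4) now give
$$f(T)\mid e\mid\tau(T)f(T).$$
Each Lie type thus allows at most one value of $f(T)$ if $\tau(T)=1$, and at most two otherwise.

By (F2), the classical types with $n(T)=n$ contribute at most $7$ groups if $n$ is even, and at most $4$ if $n$ is odd. The exceptional types contribute at most $2$ and $3$ respectively. This proves the claim.

Note that $h\le33(n-1)$ for $n\ge2$, and $h\le14(n-1)$ for $n\ge4$. If every $H_i$ is full, then $z+1\le h$. In that case (5) and (11) give
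$$|X|\le|Y_1|+h+\omega(f)\le120(n-1)+\omega(f),$$
as required.

### Step 4. The first term that is not full

Otherwise, let $H$ be the first term that is not full. Then
$$|X|\le h+m(H).$$
Being ample, $H$ is primitive. Let $E$ be as in Lemma 4.4. If $E=1$, then $|X|\le h+8(n-1)\le41(n-1)$.

Suppose $E\ne1$. A nonabelian minimal normal subgroup of $H$ is perfect and irreducible, so it has trivial centraliser. Hence $E\cong T^s$ is the unique minimal normal subgroup of $H$, with $T$ simple and $n(T)^s\le n$. Lemmas 2.1(c) and 4.4 give
$$|X|\le h+\operatorname{len}(H/E)+(s-1)+m(T)\le42(n-1)+m(T).\tag{12}$$
If $T\notin\mathrm{Lie}(p)$, then Lemma 3.2 gives $|X|\le66(n-1)$.

So let $T\in\mathrm{Lie}(p)$, and identify it with one factor of $E$. As in Lemma 4.4, $V$ is a homogeneous $k\hat T$-module, say with constituent $W$. Since $T\le\mathrm{PGL}_n(p^e)$ is perfect, the image of $\hat T$ lies in $\mathrm{GL}_n(p^e)$. Thus $W^{(e)}\cong W$.

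Let $\sigma$ be as in Lemma 3.1. Then $f(T)\mid e\sigma$, so (10) gives
$$\omega(f(T))\le\omega(f)+1+\omega(\sigma)\le\omega(f)+\sigma.\tag{13}$$

*Case 1: $n(T)\le n/2$.* We have $\sigma\le\log n\le n-1$. By induction and (13), $m(T)\le61(n-1)+\omega(f)$. Then (12) gives $|X|\le103(n-1)+\omega(f)$.

*Case 2: $n(T)>n/2$.* Here $n<n(T)^2$, so $s=\sigma=1$ and $W=V$. Since $H$ is not full, $n(T)<n<2n(T)$. By (F3), $n(T)\le248$, so $6n<2^{12}$. Also $|H:T|\le3n$ by Lemma 3.1(b). The first inequality in (12), the induction hypothesis and (13) give
$$\begin{aligned}|X|&\le h+\log(3n)+120(n-2)+\omega(f)+1\\&=10\log(6n)+120(n-2)+\omega(f)\\&\le120(n-1)+\omega(f).\end{aligned}$$

This completes the proof of (4).

### Almost simple groups

Let $S\le G\le\operatorname{Aut}S$. By (F1) and Lemma 2.1(a),
$$m(G/S)\le\log(3n)+\omega(f)\le3(n-1)+\omega(f).$$
A second application of Lemma 2.1(a) gives $m(G)\le123(n-1)+2\omega(f)$. The bounds in terms of $r$ follow from (F2). ∎

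## 6. Proofs of Theorems A and C

We use Zsigmondy's theorem: if $q\ge2$, $j\ge3$ and $(q,j)\ne(2,6)$, then there is a prime modulo which $q$ has order $j$.

**Lemma 6.1.** *For $S\in\mathrm{Lie}(p)$, we have $\omega(f(S))\le|\pi(S)|$ and $n(S)-1\le16|\pi(S)|$.*

*Proof.* Write $q=p^f$ and $n=n(S)$. We have $\pi(S)=\pi(\hat S)$, and $q-1$ divides $|\hat S|$. As $\ell$ runs over the prime divisors of $f$, the numbers $(p^\ell-1)/(p-1)$ are pairwise coprime divisors of $q-1$, each greater than $1$. This proves the first assertion.

For $n\le49$, the second assertion follows from $|\pi(S)|\ge3$. Three cases remain.

- If $S$ is classical with $n\ge50$, then $q^{2j}-1$ divides $|\hat S|$ for $2\le j\le n/2-1$. Hence $|\pi(S)|\ge\lfloor n/2\rfloor-3\ge n/16$.
- If $S=E_7(q)$, then the factors $q^j-1$ with $j=10,12,14,18$ give $|\pi(S)|\ge4$.
- If $S=E_8(q)$, then $q^j-1$ divides $|S|$ for the fifteen values
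$$j=3,4,5,6,7,8,9,10,12,14,15,18,20,24,30.$$
These give fifteen distinct primes, where for $q=2$ we use the prime $3$ in place of $j=6$. Together with $p$, this gives $|\pi(S)|\ge16$. ∎

For alternating groups we use Whiston's theorem $m(A_a)=a-2$ [Wh]. We also use the following estimate [RS, Theorem 5 and its corollary]: for a constant $\beta$ and all $x>1$,
$$\Bigl|\sum_{\ell\le x}\frac1\ell-\ln\ln x-\beta\Bigr|<\frac1{(\ln x)^2},$$
where the sum is over primes. It implies
$$\sum_{\sqrt a<\ell\le a}\frac1\ell\ge\ln2-\frac5{(\ln a)^2}.\tag{14}$$
Let $a\ge5$. A prime $\ell$ with $\sqrt a<\ell\le a$ is odd, and a Sylow $\ell$-subgroup of $A_a$ is elementary abelian of rank $\lfloor a/\ell\rfloor$. So (2) gives
$$\delta^*(A_a)\ge\sum_{\sqrt a<\ell\le a}\lfloor a/\ell\rfloor.\tag{15}$$

**Proof of Theorem A.** By Proposition 2.2, it suffices to show that $m(S)\le2000\,\delta^*(S)$ for every nonabelian simple group $S$. By (2), $\delta^*(S)\ge|\pi(S)|\ge3$.

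If $S$ is of Lie type, then Theorem B and Lemma 6.1 give $m(S)\le1921|\pi(S)|$.

If $S$ is sporadic, the Tits group, or $A_a$ with $a\le6000$, then $m(S)\le6000$.

If $S=A_a$ with $a>6000$, then the sum in (14) exceeds $1/2$. Since $\lfloor x\rfloor\ge x/2$ for $x\ge1$, (15) gives $\delta^*(S)\ge a/4\ge m(S)/4$. ∎

**Proof of Theorem C.** *Part 1.* Let $S$ be classical over $\mathbb F_q$, with $q=p^f$ and $n=n(S)$ large. Put $n'=\lfloor n/2\rfloor-1$. Then $S$ is a section of $\mathrm{GL}_n(q^2)$, and $\mathrm{PSL}_{n'}(q)$ is a section of $S$.

For each multiple $j$ of $4$ with $\sqrt{2n}\le j\le n'$, choose a prime $\ell_j$ modulo which $p$ has order $fj$. These primes are distinct, and $\ell_j>fj$. Hence $\ell_j\nmid6f(q^2-1)$, and so $\ell_j\nmid|\operatorname{Out}S|$.

The order of $q^2$ modulo $\ell_j$ is $j/2$, and $2n/j\le j<\ell_j$. So the Sylow $\ell_j$-subgroups of $\mathrm{GL}_n(q^2)$ are abelian, and hence so are those of $S$. The group $\mathrm{PSL}_{n'}(q)$ contains an elementary abelian $\ell_j$-group of rank $\lfloor n'/j\rfloor$. Therefore $d^*_{\ell_j}(S)\ge\lfloor n'/j\rfloor$.

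By (2) and Lemma 6.1,
$$\delta^*(S)\ge|\pi(S)|+\sum_j\bigl(\lfloor n'/j\rfloor-1\bigr)\ge\omega(f)+\tfrac1{16}n\ln n-O(n),$$
with an absolute implied constant. By Theorem B, $m(S)\le\delta^*(S)$ once the rank is at least some absolute constant $r_0>8$. Now apply Proposition 2.2 with $c=1$.

*Part 2.* Fix $c>1/\ln2$. By Proposition 2.2, it suffices to bound $m(S)-c\,\delta^*(S)$ above, uniformly over nonabelian simple groups $S$.

- For Lie type of rank at least $r_0$, this quantity is negative by the proof of Part 1.
- For Lie type of smaller rank, it is at most $4000r_0$, by Theorem B and the inequality $\omega(f)\le\delta^*(S)$.
- There are $o(a)$ primes up to $a$, so (14) and (15) give $\delta^*(A_a)\ge(\ln2-o(1))a$. The quantity is therefore negative for $A_a$ with $a$ large.

Only finitely many simple groups remain, so the required bound exists.

Finally, for $a\ge5$ we have $\nu(S_a)=1$, $m(S_a)=a-1$ [Wh] and $\delta(S_a)=(\ln2+o(1))a$ [LMS]. Hence no $c<1/\ln2$ works. ∎

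## References

[BF] Y. Blumenthal and U. First, *Irredundant generating sets for matrix algebras*, arXiv:2503.19387.

[BLS] T. C. Burness, M. W. Liebeck and A. Shalev, *The length and depth of compact Lie groups*, Math. Z. 294 (2020).

[CST] P. J. Cameron, R. Solomon and A. Turull, *Chains of subgroups in symmetric groups*, J. Algebra 127 (1989).

[CV] T. Cohen and I. Vigdorovich, *On the maximal size of irredundant generating sets in Lie groups and algebraic groups*, arXiv:2603.09640.

[GL] N. Gill and M. W. Liebeck, *Irredundant bases for finite groups of Lie type*, Pacific J. Math. 322 (2023).

[GLS] D. Gorenstein, R. Lyons and R. Solomon, *The Classification of the Finite Simple Groups, Number 3*, Amer. Math. Soc., 1998.

[Ha] S. Harper, *The maximal size of a minimal generating set*, Forum Math. Sigma 11 (2023), e70.

[Hu] B. Huppert, *Endliche Gruppen I*, Springer, 1967.

[Ke] P. J. Keen, *Independent sets in some classical groups of dimension three*, PhD thesis, University of Birmingham.

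[KL] P. Kleidman and M. Liebeck, *The Subgroup Structure of the Finite Classical Groups*, Cambridge Univ. Press, 1990.

[Lu1] A. Lucchini, *The largest size of a minimal generating set of a finite group*, Arch. Math. 101 (2013).

[Lu2] A. Lucchini, *Minimal generating sets of maximal size in finite monolithic groups*, Arch. Math. 101 (2013).

[LMS] A. Lucchini, M. Moscatiello and P. Spiga, *Bounding the maximal size of independent generating sets of finite groups*, Proc. Roy. Soc. Edinburgh Sect. A 151 (2021), 133–150.

[RS] J. B. Rosser and L. Schoenfeld, *Approximate formulas for some functions of prime numbers*, Illinois J. Math. 6 (1962).

[Sc] L. L. Scott, *Representations in characteristic $p$*, Proc. Sympos. Pure Math. 37, Amer. Math. Soc., 1980.

[St] R. Steinberg, *Representations of algebraic groups*, Nagoya Math. J. 22 (1963).

[Wh] J. Whiston, *Maximal independent generating sets of the symmetric group*, J. Algebra 232 (2000).

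[WS] J. Whiston and J. Saxl, *On the maximal size of independent generating sets of $\mathrm{PSL}_2(q)$*, J. Algebra 258 (2002).
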